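\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\osmall}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[NLS with step-like oscillating background: the genus 2 sector]
{The focusing NLS equation with step-like oscillating background:
a short existence proof for the genus 2 sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutet de Monvel, Lenells, and Shepelsky proved that the equations for the
genus~$2$ $g$-function of the symmetric shock problem for the focusing
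nonlinear Schr\"odinger equation have a branch of solutions which starts at
the edge of the plane wave sector. We give a shorter proof of their theorem.
The difficulty is that the Riemann surface degenerates at the starting point.
We show by a mean value formula that near this point the two real period
conditions are exactly equivalent to one complex equation, and we solve this
equation by the contraction principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $q(x,t)$ solve the focusing nonlinear Schr\"odinger (NLS) equation
\[
\ii q_t+q_{xx}+2|q|^2q=0,\qquad x\in\mathbb R,\quad t\geq0,
\]
with initial data of symmetric shock type, meaning that
\[
q(x,0)\sim\begin{cases}
A\eul^{\ii\phi_1}\eul^{2\ii Bx},&x\to-\infty,\\
A\eul^{\ii\phi_2}\eul^{-2\ii Bx},&x\to+\infty,
\end{cases}
\]
with $A,B>0$ and real $\phi_1,\phi_2$. The steepest descent analysis of $q$
along a ray $x/t=\xi$ requires a $g$-function \cite{DVZ94}, whose parameters
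must satisfy a system of transcendental equations. This paper is about the
solvability of that system in the genus~$2$ sector which borders the plane
wave sector.

\subsection{Previous work on the genus 2 sector}

The genus~$2$ asymptotics were derived by Buckingham and Venakides
\cite{BV07}, who took solvability for granted. It was proved by Boutet de
Monvel, Lenells, and Shepelsky \cite[Theorem~6.1]{BLS21}. Theirs is the only
proof we know of, and \cite{BLS22} refers to the same method for a genus~$3$
sector. Related changes of genus in the semiclassical limit are treated in
\cite[Section~7.2]{KMM03} and \cite{TV10}.

The hard step is to start the solution at the edge $\xi=\xi_{E_1}$ of the plane
wave sector. There a moving branch point $\alpha$ coincides with a fixed one,
$E_1$, and the Jacobian matrix of the system is unbounded. In \cite{BLS21}, one
period is expanded to first order and the other to all orders in powers and
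logarithms. The system is then renormalized, the renormalized map is shown to
be $C^1$ up to the singular set, and the implicit function theorem is applied
at a boundary point.

\subsection{Summary of results}

We prove all assertions of \cite[Theorem~6.1]{BLS21}, without using any result
of that paper.

(a) The steps just described are replaced by one identity. With
$\eps=\alpha-E_1$, the period conditions are equivalent to
\[
\eps\ln\frac{4r}{|\eps|}=V(\xi,\eps),
\]
where $r>0$ is a constant and $V$ is smooth \emph{also at $\eps=0$}. Dividing
by the logarithm gives a contraction. Existence and the asymptotics of
$\alpha$ follow together, and the only data needed are the values at $E_1$ of
the plane wave $g$-function and its derivative. No period has to be expanded
or differentiated near the degeneration.

(b) The identity comes from a Laurent series in the Joukowski variable. It is
an elementary case of the classical fact that a period through a node becomes
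regular when a logarithmic multiple of the vanishing period is subtracted; see
\cite[Chapter~III]{F73}, \cite{GKN19}, and the ``log periods'' of \cite{Be20}.
A similar logarithmic scale governs the birth of a cut in random matrix theory
\cite{Ey06,MOR15}. Our contribution is to use the exact formula to merge the
two real conditions into one fixed point equation.

(c) Away from the degeneration we keep the plan of \cite{BLS21}: a
nonvanishing Jacobian, a bound on $\alpha$ obtained by expanding for large
$\alpha$, and continuation. The Jacobian is computed by a variational formula
familiar from Whitham theory \cite{FFM80}, and a single expansion gives the
bound in all directions. We also show that $\alpha$ has a limit at the far end
of the sector whenever that end is finite.

\subsection{Organization of the paper}

Section~\ref{sec:statement} contains the system and the theorem.
Section~\ref{sec:proof} contains the proof, whose main step is
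Lemma~\ref{lem:equation}. The only fact we quote about Riemann surfaces is that
the matrix of $a$-periods of a basis of holomorphic differentials is
invertible, for any canonical homology basis \cite[Chapter~III]{FK92}.

\section{Genus 2 Riemann surface and main result}\label{sec:statement}

\subsection{The $g$-function}

Put
\[
E_1=-B+\ii A,\qquad E_2=B+\ii A,\qquad R=|E_1|=|E_2|,\qquad
\xi_{E_1}=2(B+R),
\]
and let $\mathcal D=\{\Im k>0\}\setminus\{E_1,E_2\}$. For
$\alpha=\alpha_1+\ii\alpha_2\in\mathcal D$, let $\Sigma_\alpha$ be the compact
genus~$2$ surface
\[
w^2=(k-E_1)(k-\bar E_1)(k-E_2)(k-\bar E_2)(k-\alpha)(k-\bar\alpha).
\]
We cut the plane along three disjoint arcs, each of which is symmetric about
$\mathbb R$ and joins two conjugate branch points. Unless we say otherwise,
the cuts are vertical segments when $\alpha_1\neq\pm B$. We shall see in
Section~\ref{sec:ode} that the choice does not matter. The upper sheet is the
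one where $w\sim k^3$ at infinity. On it, $a_j$ is a counterclockwise loop
around the cut through $E_j$, with the other two cuts outside. The invertible
matrix $\mathcal A$ is defined by
\[
(\mathcal A^{-1})_{jl}=\int_{a_j}\frac{k^{l-1}}{w}\,\dd k,\qquad j,l=1,2.
\]
The genus~$2$ $g$-function has the differential
\[
\dd g=g'(k)\,\dd k
=\frac{4(k-\mu_1)(k-\mu_2)(k-\alpha)(k-\bar\alpha)}{w}\,\dd k,
\qquad\mu_1,\mu_2\in\mathbb R,
\]
and the system to be solved for $\alpha,\mu_1,\mu_2$ is
\begin{subequations}\label{system}
\begin{align}
&\int_{a_1}\dd g=\int_{a_2}\dd g=0,\label{periods}\\
&g'(k)=4k+\xi+\ord(k^{-2})\quad
\text{as $k\to\infty$ on the upper sheet.}\label{infinity}
\end{align}
\end{subequations}

\subsection{Existence of the sector}

\begin{theorem}[{\cite[Theorem~6.1]{BLS21}}]\label{thm}
Let $0<\frac AB<\frac27(2+3\sqrt2)$. There are $\xi_m\in[-\infty,\xi_{E_1})$
and smooth real functions $\alpha_1,\alpha_2,\mu_1,\mu_2$ of
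$\xi\in(\xi_m,\xi_{E_1})$ with the following properties, where
$\alpha=\alpha_1+\ii\alpha_2$.
\begin{enumerate}[\rm(a)]
\item They solve \eqref{system} for every $\xi\in(\xi_m,\xi_{E_1})$.
\item $\mu_1<\mu_2$ on this interval.
\item $\alpha\in\mathcal D$ on this interval.
\item As $\xi\uparrow\xi_{E_1}$, $\alpha\to E_1$ and $\mu_1,\mu_2$ tend to
their plane wave values:
\[
\mu_j\to\tfrac14\Bigl(B-R+(-1)^j\sqrt{2B(3R+5B)-7A^2}\Bigr),\qquad j=1,2.
\]
\item With $s=\xi_{E_1}-\xi\downarrow0$,
\begin{equation}\label{asymptotics}
\alpha=E_1+c_1\frac{s}{|\ln s|}+\osmall\Bigl(\frac{s}{|\ln s|}\Bigr),\qquad
c_1=\frac{2BE_1}{A^2+4\ii AB-3B^2-BR}.
\end{equation}
Here $\Re c_1>0$ and $\Im c_1>0$. In particular, $\alpha_1>\Re E_1$ for
small $s$.
\item One or more of the following holds as $\xi\downarrow\xi_m$:
\begin{enumerate}[\rm(i)]
\item $\mu_1$ and $\mu_2$ have a common limit;
\item $\alpha$ and $\bar\alpha$ tend to the same real point, so that
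$\alpha_2\to0$;
\item $\alpha$ tends to $E_1$ or to $E_2$;
\item $\xi_m=-\infty$.
\end{enumerate}
\item The real zeros are
\begin{equation}\label{mu}
\begin{gathered}
\mu_j=\tfrac18\bigl(-4\alpha_1-\xi+(-1)^j\sqrt\Delta\bigr),\\
\Delta=\xi^2-8\alpha_1\xi-48\alpha_1^2+32\alpha_2^2+64(B^2-A^2),
\end{gathered}
\end{equation}
and $\alpha$ obeys the differential equation
\begin{equation}\label{ode}
\frac{\dd}{\dd\xi}\begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix}
=-P^{-1}G-P^{-1}\mathcal Av,\qquad
v_j=\int_{a_j}\frac{k^2(k-\alpha_1)}{w}\,\dd k,
\end{equation}
where $G_1=\alpha_1(\alpha_1^2+\alpha_2^2)$, $G_2=\alpha_2^2-\alpha_1^2$, and
\begin{equation}\label{P}
\begin{aligned}
P_{11}&=12\alpha_1^3+6\alpha_1\alpha_2^2+(2\alpha_1^2+\alpha_2^2)\xi
+4\alpha_1(A^2-B^2),\\
P_{12}&=\alpha_2\bigl(\alpha_1\xi-6\alpha_2^2+4(A^2-B^2)\bigr),\\
P_{21}&=-12\alpha_1^2+6\alpha_2^2-2\alpha_1\xi-4(A^2-B^2),\\
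P_{22}&=\alpha_2(12\alpha_1+\xi).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{The system away from the degeneration}\label{sec:ode}

Let $N(k)=4(k-\mu_1)(k-\mu_2)$. Condition \eqref{infinity} says that $N$ is the
polynomial part of $(4k+\xi)w/((k-\alpha)(k-\bar\alpha))$. Since
\[
\frac{w}{(k-\alpha)(k-\bar\alpha)}
=k+\alpha_1+\frac{\alpha_1^2-\frac12\alpha_2^2+A^2-B^2}{k}+\ord(k^{-2}),
\]
this means that
\begin{equation}\label{N}
N(k)=4k^2+(\xi+4\alpha_1)k+\xi\alpha_1+4\alpha_1^2-2\alpha_2^2+4(A^2-B^2).
\end{equation}
The discriminant of $N$ is $\Delta$, and its roots are given by \eqref{mu}.
From now on $\dd g$ is defined by \eqref{N} for all
$(\xi,\alpha)\in\mathbb R\times\mathcal D$, and $Z$ denotes the set of such
points at which \eqref{periods} holds. We are looking for a curve in
$Z\cap\{\Delta>0\}$.

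The involution $\tau(k,w)=(\bar k,\bar w)$ maps $a_j$ to $-a_j$. Hence the
$a$-periods of $Q(k)\,\dd k/w$ are purely imaginary for every real
polynomial~$Q$. Since $\tau$ reverses intersection numbers, its
$(-1)$-eigenspace in $H_1(\Sigma_\alpha,\mathbb R)$ is isotropic, and thus has
dimension at most two. So $a_1,a_2$ is a basis of this eigenspace for any
choice of cuts. The differentials $\dd g$ and $k^2(k-\alpha_1)\,\dd k/w$ have
no residues, and therefore $Z$ and $\mathcal Av$ do not depend on the cuts.

\begin{lemma}\label{lem:graph}
The set $Z$ is closed in $\mathbb R\times\mathcal D$. Near each of its points
with $\Delta\geq0$, it is the graph of a smooth function $\alpha(\xi)$ which
satisfies \eqref{ode}.
\end{lemma}

\begin{proof}
Locally the loops can be kept fixed, so
$F=\bigl(\int_{a_1}\dd g,\int_{a_2}\dd g\bigr)^{T}$ is a smooth map into
$\ii\mathbb R^2$. Hence $Z$ is closed. The Wirtinger derivative of $g'$ is
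\[
\partial_\alpha g'
=\bigl[(k-\alpha)\partial_\alpha N-\tfrac12N\bigr]\frac{k-\bar\alpha}{w},
\]
and it is $\ord(k^{-2})$ by \eqref{infinity}. The polynomial in brackets is
therefore constant. Setting $k=\alpha$, we see that it equals $-\nu/2$, where
\[
\nu=N(\alpha)=12\alpha_1^2-6\alpha_2^2+2\alpha_1\xi+4(A^2-B^2)
+\ii\alpha_2(12\alpha_1+\xi).
\]
In the same way, $\partial_{\bar\alpha}g'=-\bar\nu(k-\alpha)/(2w)$. It follows
that $\partial_{\alpha_j}g'=(P_{1j}+P_{2j}k)/w$ with
\[
P=\begin{pmatrix}\Re(\bar\alpha\nu)&-\Im(\bar\alpha\nu)\\
-\Re\nu&\Im\nu\end{pmatrix},\qquad\det P=\alpha_2|\nu|^2.
\]
This is the matrix \eqref{P}. Moreover,
\[
\partial_\xi g'=\frac{(k+\alpha_1)(k-\alpha)(k-\bar\alpha)}{w}
=\frac{G_1+G_2k+k^2(k-\alpha_1)}{w}.
\]
Thus $D_\alpha F=\mathcal A^{-1}P$ and $\partial_\xi F=\mathcal A^{-1}G+v$. If
$\Delta\geq0$, the roots of $N$ are real, so $\nu\neq0$ and $P$ is invertible.
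The implicit function theorem gives the graph and \eqref{ode}.
\end{proof}

\subsection{The system near the degeneration}

Write $E=E_1$, $\eps=\alpha-E$, and $s=\xi_{E_1}-\xi$. Let
$X(k)=\sqrt{(k-E_2)(k-\bar E_2)}\sim k$, with the cut $[\bar E_2,E_2]$. The
plane wave $g$-function and its derivative are
\[
g_0=(2k+2B+\xi)X,\qquad g_0'=\frac{N_0}{X},\qquad N_0(k)=(4k+\xi)(k-B)+2A^2,
\]
and $N_0$ is the polynomial \eqref{N} at $\alpha=E$.

We first record the values we need. We have $X(E)^2=-4BE$ and
$\xi_{E_1}+2\ii A=2(R-\bar E)$. The number $(R-\bar E)X(E)$ is real, because
its square is $8BR^2(R+B)>0$. Hence
\begin{equation}\label{img0}
\Im g_0(E)=\Im\bigl[(\xi+2\ii A)X(E)\bigr]=-s\Im X(E).
\end{equation}
At $\xi=\xi_{E_1}$, using $A^2=R^2-B^2$, we find
\[
N_0(E)=-2\bigl[(R-B)(R+3B)+\ii A(5B-R)\bigr]\neq0.
\]
Put $\kappa=B(3R+B)-\ii A(R-B)$. Multiplying out gives
\[
(E+R)\kappa=-\tfrac12R\,N_0(E)\big|_{\xi=\xi_{E_1}},\qquad
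E\kappa=R(A^2+4\ii AB-3B^2-BR).
\]
The constant in \eqref{asymptotics} can therefore be written as
\begin{equation}\label{c1}
c_1=\frac{2BR}{\kappa}=-\frac{4B(E+R)}{N_0(E)}\bigg|_{\xi=\xi_{E_1}}.
\end{equation}
Since $\Re\kappa>0>\Im\kappa$, both $\Re c_1$ and $\Im c_1$ are positive.

\begin{lemma}\label{lem:equation}
Let $r=\frac14\min(A,B)$. There is a smooth complex-valued function
$V(\xi,\eps)$ on a neighborhood of $(\xi_{E_1},0)$ in
$\mathbb R\times\mathbb C$ such that, in this neighborhood and for
$\Re\eps>0$,
\begin{equation}\label{key}
(\xi,E+\eps)\in Z\iff\eps\ln\frac{4r}{|\eps|}=V(\xi,\eps).
\end{equation}
Moreover, $V(\xi,\eps)=c_1s+\ord(s^2+|\eps|)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the Joukowski variable.} Define
\[
\sigma(k)=\sqrt{\frac{k-\alpha}{k-E}},\qquad
h(k)=\frac{N(k)}{X(k)}\sqrt{\frac{k-\bar\alpha}{k-\bar E}},\qquad
\omega=h\sigma\,\dd k,
\]
where the two roots are cut along $[E,\alpha]$ and $[\bar E,\bar\alpha]$ and
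equal $1$ at infinity. For small $\eps$, the function $h$ is analytic in
$|k-E|<3r$ and smooth in $(\xi,\eps)$. At $\eps=0$ it equals $g_0'$. Put
\[
\eta=\frac\eps4,\qquad k(z)=E+\frac{(z+\eta)^2}{z}
=\alpha+\frac{(z-\eta)^2}{z}.
\]
Then $k(z)$ maps $|z|>|\eta|$ conformally onto
$\mathbb C\setminus[E,\alpha]$. It sends the circle $|z|=r$ to an ellipse
$\Gamma$ around $[E,\alpha]$, and $k(-\eta)=E$. Since
$\sigma=(z-\eta)/(z+\eta)$ and $\dd k=(z^2-\eta^2)\,\dd z/z^2$, we get
\begin{equation}\label{omega}
\omega=\varphi(z)\frac{\dd z}{z},\qquad\varphi(z)=(k(z)-\alpha)\,h(k(z)).
\end{equation}

Let $p=-B-r$ and define
\[
b=\frac1{2\pi\ii}\int_\Gamma\omega,\qquad
M=\frac1{2\pi}\int_{-\pi}^{\pi}
\biggl(\int_p^{k(-r\eul^{\ii\theta})}\omega\biggr)\dd\theta.
\]
The inner integral runs along the segment from $p$ to $k(-r)$, and then along
$\Gamma$. These paths stay away from the branch points, so $M$ is smooth in
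$(\xi,\eps)$, including at $\eps=0$. Subtracting $\int_\Gamma h\,\dd k=0$ from
$\int_\Gamma\omega$, we obtain
\[
b=\eps K,\qquad
K=-\frac1{4\pi\ii}\int_{|z|=r}h(k(z))\Bigl(1-\frac\eta z\Bigr)\frac{\dd z}{z},
\]
and $K$ is smooth too. At $\eps=0$, the mean value property gives
\begin{equation}\label{MK}
M=g_0(E)-g_0(p),\qquad K=-\tfrac12g_0'(E),
\end{equation}
where $g_0(p)$ is real. In particular, $K\neq0$ near $(\xi_{E_1},0)$.

\emph{Step 2: a mean value formula.} Let $\Re\eps>0$. We claim that, for some
branch of the logarithm,
\begin{equation}\label{mean}
\int_p^E\omega=M+b\log\frac\eta r,
\end{equation}
where the path consists of the segments $[p,k(-r)]$ and $[k(-r),E]$. Indeed,
$\varphi$ is analytic on the annulus $|\eta|^2/r\leq|z|\leq r$. Like $k(z)$, it
is invariant under $z\mapsto\eta^2/z$. Its Laurent series thus has the form
\[
\varphi(z)=b+\sum_{n\geq1}b_n\bigl(z^n+(\eta^2/z)^n\bigr).
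\]
Integrating \eqref{omega}, we find that for some constant $C$
\[
\int_p^{k(z)}\omega=C+b\log\Bigl(-\frac zr\Bigr)
+\sum_{n\geq1}\frac{b_n}{n}\bigl(z^n-(\eta^2/z)^n\bigr),
\]
where the logarithm vanishes at $z=-r$. Averaging over
$z=-r\eul^{\ii\theta}$, $|\theta|<\pi$, shows that $C=M$. At $z=-\eta$ every
term of the series is zero, and \eqref{mean} follows.

\emph{Step 3: the periods.} Outside the trapezoid with vertices
$E,\alpha,\bar\alpha,\bar E$, the form $\omega$ equals $\dd g$ on the upper
sheet, since the two have the same square and the same behavior at infinity.
In particular they agree on $a_2$ and in the half-plane $\Re k<-B$. Collapse
$a_1$ onto the cut $[\bar E,E]$, across which $\dd g$ changes sign. Deform
$a_2$ through infinity, where $\omega$ has no residue, onto $\Gamma$ and its
mirror image. By the symmetry about $\mathbb R$, this gives
\[
\int_{a_1}\dd g=-4\ii\Im\int_p^E\omega,\qquad
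\int_{a_2}\dd g=-4\pi\ii\Re b.
\]
In view of \eqref{mean}, both periods vanish if and only if $\Re b=0$ and
$\Im M=(\Im b)\ln(r/|\eta|)$. These two conditions are the real and imaginary
parts of the single equation
\[
b\ln\frac{r}{|\eta|}=\ii\Im M.
\]
This is \eqref{key} with $V=\ii(\Im M)/K$. Finally, \eqref{img0} and
\eqref{MK} yield
\[
V(\xi,0)=\frac{2\ii X(E)\Im X(E)}{N_0(E)}\,s
=\frac{X(E)^2-|X(E)|^2}{N_0(E)}\,s=-\frac{4B(E+R)}{N_0(E)}\,s.
\]
By \eqref{c1} this is $c_1s+\ord(s^2)$, and the last assertion follows because
$V$ is smooth.
\end{proof}

\subsection{Start of the curve}\label{sec:start}

For small $s>0$, put $\lambda=s/|\ln s|$ and consider the map
\[
T(\eps)=\frac{V(\xi,\eps)}{\ell},\qquad\ell=\ln\frac{4r}{|\eps|},
\]
on the closed disk $D_s=\{|\eps-c_1\lambda|\leq\frac12\lambda\Re c_1\}$, which
lies in $\Re\eps>0$. Uniformly on $D_s$, as $s\downarrow0$, we have
$|\eps|\asymp\lambda$, $\ell=|\ln s|(1+\osmall(1))$, and $V=c_1s+\osmall(s)$.
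Hence
\[
T(\eps)=c_1\lambda+\osmall(\lambda),\qquad
\|D_\eps T\|\leq\frac{\|D_\eps V\|}{\ell}+\frac{|V|}{|\eps|\ell^2}
=\ord\Bigl(\frac1{|\ln s|}\Bigr).
\]
So for small $s$, the map $T$ is a contraction of $D_s$ into its interior. Its
unique fixed point satisfies $\eps=c_1\lambda+\osmall(\lambda)$. It is smooth
in $s>0$ by the implicit function theorem, since $I-D_\eps T$ is invertible.
By Lemma~\ref{lem:equation}, $\alpha=E+\eps$ is a curve in $Z$, and it
satisfies (e).

Along this curve,
\[
\lim_{s\downarrow0}\Delta=(\xi_{E_1}+4B)^2-32A^2=4\bigl[(R+3B)^2-8A^2\bigr].
\]
The function $t\mapsto3+\sqrt{1+t^2}-2\sqrt2\,t$ is strictly decreasing and
vanishes at $t=\frac27(2+3\sqrt2)$. The hypothesis on $A/B$ therefore says
precisely that this limit is positive. Thus $\Delta>0$ for small $s$. As
$(R+3B)^2-8A^2=2B(3R+5B)-7A^2$, formula \eqref{mu} gives (d).

\subsection{Continuation of the curve}

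Let $w_1=\sqrt{(k-E_1)(k-\bar E_1)(k-E_2)(k-\bar E_2)}\sim k^2$, with vertical
cuts. Then
\begin{equation}\label{w1}
\int_{a_1+a_2}\frac{\dd k}{w_1}=0,\qquad
\int_{a_1+a_2}\frac{k\,\dd k}{w_1}=2\pi\ii,\qquad
\int_{a_1}\frac{\dd k}{w_1}\neq0.
\end{equation}
The first two integrals are residues at infinity. The third is the $a$-period
of the holomorphic differential of an elliptic curve.

\begin{lemma}\label{lem:bounded}
On $Z$, the point $\alpha$ stays bounded as long as $\xi$ does.
\end{lemma}

\begin{proof}
Suppose that $\alpha\to\infty$ along a sequence in $Z$ with $\xi$ bounded.
Place the cut from $\bar\alpha$ to $\alpha$ on the circle $|k|=|\alpha|$, and
keep $a_1,a_2$ fixed. Put $\nu_0=N(0)=\ord(|\alpha|^2)$. Uniformly on the two
loops, and with the same sign on both,
\[
\pm\frac{w_1g'}{|\alpha|}
=N(k)\sqrt{1-\frac{2\alpha_1k-k^2}{|\alpha|^2}}
=\nu_0+\Bigl(4-\frac{\nu_0}{|\alpha|^2}\Bigr)\alpha_1k+\ord(1).
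\]
Integrate against $\dd k/w_1$, and use \eqref{periods} and \eqref{w1}. The
integral over $a_1+a_2$ shows that $(4-\nu_0/|\alpha|^2)\alpha_1$ is bounded.
The integral over $a_1$ then shows that $\nu_0$ is bounded. Hence $\alpha_1$ is
bounded, and so is $\alpha_2$, by the formula \eqref{N} for $N(0)$. This is a
contradiction.
\end{proof}

Using Lemma~\ref{lem:graph}, we extend the curve of Section~\ref{sec:start} as
a smooth graph in $Z\cap\{\Delta>0\}$ to a maximal interval
$(\xi_m,\xi_{E_1})$, and we define $\mu_1,\mu_2$ by \eqref{mu}. Then (a), (b),
(c), and (g) hold, and only (f) remains.

Suppose that $\xi_m$ is finite. By Lemma~\ref{lem:bounded}, the set $\Lambda$
of limit points of $\alpha(\xi)$ as $\xi\downarrow\xi_m$ is nonempty, compact,
and connected. There are two cases.

\emph{Case 1: $\Lambda$ contains a point $\alpha_*\in\mathcal D$.} Then
$(\xi_m,\alpha_*)$ belongs to $Z$ and has $\Delta\geq0$. By
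Lemma~\ref{lem:graph}, in a small box $I\times U$ around this point, $Z$ is the
graph of a smooth function $\beta\colon I\to U$. The set of $\xi>\xi_m$ in $I$
with $\alpha(\xi)=\beta(\xi)$ is nonempty and relatively closed. It is also
open, being the set where $\alpha(\xi)\in U$. Hence $\alpha=\beta$ to the right
of $\xi_m$, and $\alpha\to\alpha_*$. If $\Delta(\xi_m,\alpha_*)$ were positive,
$\beta$ would extend the curve past $\xi_m$. So $\Delta\to0$, and (i) holds.

\emph{Case 2: $\Lambda\subset\mathbb R\cup\{E_1,E_2\}$.} Let
$y\in\Lambda\cap\mathbb R$ with $y\neq\pm B$, and take for $a_1$ a fixed loop
which leaves $y$ outside. As $(\xi,\alpha)\to(\xi_m,y)$, formula \eqref{N}
shows that, uniformly on $a_1$,
\[
w_1g'\to\chi(k)-\chi(y),\qquad\chi(k)=4k^3+\xi_mk^2+4(A^2-B^2)k.
\]
Thus $\chi(y)\int_{a_1}\dd k/w_1=\int_{a_1}\chi(k)\,\dd k/w_1$. By \eqref{w1}
this is a cubic equation for $y$. So $\Lambda$ is finite and, being connected,
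is a single point. Hence (ii) or (iii) holds.

Theorem~\ref{thm} is proved.\qed

\end{document}
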